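# On Exact Sampling in Higher-Order Probabilistic Subrecursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Breuvart, Dal Lago and Herrou proved that the random functions definable in Gödel's $\mathbb T$ with geometric sampling can be approximated in $\mathbb T$, and asked for a characterization of them. We show that they are exactly the $\mathbb T$-approximable ones, and exactly those computed by machines whose almost-sure termination is provable in Peano arithmetic. We then characterize the definable functionals of type $(\mathtt{NAT}\to\mathtt{NAT})\to\mathtt{NAT}$ on probabilistic arguments, through a construction that turns suitable estimators into exact samplers at every argument type. In both cases a single geometric sample suffices, and the results hold separately at each level of the recursion hierarchy. Finally, we show that the correspondence with machines fails at the second order, and that approximation by binary choice fails at the third.

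## Introduction

The functions definable in Gödel's $\mathbb T$ are those provably total in Peano arithmetic. What corresponds to this theorem when programs can toss coins? Without any termination requirement, the computable random functions have been described by a $\lambda$-calculus [DZo12], by a function algebra [DZu14], and by an arithmetic with measure quantifiers [ADP21]. Type systems guaranteeing almost-sure termination continue to be developed (see, e.g., [DH26]), which raises the question of what such systems can sample *exactly*.

For $\mathbb T$, this study was begun by Breuvart, Dal Lago and Herrou [BDH21]. They consider three operators:

- a fair binary choice $\oplus$;
- a constant $\mathtt R$, which returns $j$ with probability $2^{-j-1}$;
- a probabilistic fixpoint $\mathtt X$, which has the same power as $\mathtt R$.

Their central result is an upper bound. The distributions computed by a term of type $\mathtt{NAT}\to\mathtt{NAT}$ are uniform limits of distributions computed with $\oplus$ alone, and can therefore be approximated in $\mathbb T$ [BDH21, §4.2]. No converse is proved there. The concluding section asks which random functions are represented, and in what subrecursive sense their probabilities are computable. To our knowledge these questions have remained open.

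At higher types a new difficulty appears. A term whose argument is itself probabilistic can only sample that argument, and never learns its law. For finitely many coins, and with no restriction on the algorithm, this is the *Bernoulli factory* problem, solved by Keane and O'Brien [KO94] for one coin and by Paes Leme and Schneider [PS23] for several. Its connection with unbiased estimation is studied in [LKPR11, JT15]. Here we face infinitely many distributions with infinite supports, and a language in which every run must end.

Write $\mathbb T_n$ for the fragment of $\mathbb T$ with recursion of type level at most $n$. Our contributions are the following.

- In Section 3 we answer both questions of [BDH21], for every $n$. A random function is representable at level $n$ iff it is $\mathbb T_n$-approximable, iff it is computed by a machine that $\mathrm I\Sigma_{n+1}$ proves almost surely terminating.
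- In Section 4 we prove that, at every type $A\to\mathtt{NAT}$, a map is exactly representable iff it has a *certified estimator*. This is the main technical step.
- In Section 5 we characterize the representable maps of type $(\mathtt{NAT}\to\mathtt{NAT})\to\mathtt{NAT}$ in terms of deterministic $\mathbb T_n$-functionals. We also isolate the one condition that separates terms from machines at this type, and show that it can fail.
- In Section 6 we prove that at the third order $\mathtt R$ is no longer a uniform limit of binary choices. The approximation theorem of [BDH21] thus extends to the pure type of order two, and no further.

## 1. Exact Sampling, Informally

Suppose we can approximate a distribution $\mu$ from below. We can then cut it into finite layers of masses $\frac12,\frac14,\dots$, pick a layer with $\mathtt R$, and sample from that layer with finitely many coins. This settles the first order, in the spirit of the sampling trees of Knuth and Yao [KY76].

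Now let $\mu$ depend on an argument that can only be sampled. Approximations of $\mu$ become statistical, and are sometimes wrong. We cannot wait until they are right, since a term must return something on every run.

We use instead the recursive scheme of Keane and O'Brien [KO94], also followed in [PS23]. Find a sampler whose law $\gamma$ is pointwise at most $\frac32\mu$, write $\mu=\frac12\gamma+\frac12\mu'$, and repeat with $\mu'$. Those works obtain $\gamma$ from a number of samples fixed in advance, using compactness, which is unavailable here.

We obtain $\gamma$ from *certificates*. Along with its guess, an estimator reports a number $h$, meaning roughly that errors of probability $2^{-h}$ can be charged to the outcomes it has guessed. A second, much more accurate estimate then pushes the probability of error below this threshold.

## 2. The Calculi $\mathbb T_n^{\oplus,\mathtt R,\mathtt X}$

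### 2.1. Syntax and Semantics

We use the call-by-value calculus of [BDH21, §2]. Types are built from $\mathtt{NAT}$ by $\times$ and $\to$. Terms are those of the simply typed $\lambda$-calculus with pairs, $\mathbf 0$, $\mathtt S$, $\mathtt{rec}$ and the three operators above. Arguments are evaluated before functions, and
$$\mathtt{rec}\langle U,V,\mathbf 0\rangle\to U,\qquad \mathtt{rec}\langle U,V,\mathtt S\,\mathbf j\rangle\to V\,\mathbf j\,(\mathtt{rec}\langle U,V,\mathbf j\rangle).$$
The term $\mathtt X\langle V,W\rangle$ reduces to $W$ or to $V(\mathtt X\langle V,W\rangle)$ with equal probabilities. The law of the result of $M$ is written $[\![M]\!]$. Successive calls to a value are independent, and their laws compose in the usual way [BDH21, §2.2].

The *level* of a type is defined by
$$\ell(\mathtt{NAT})=0,\qquad \ell(A\times B)=\max(\ell(A),\ell(B)),\qquad \ell(A\to B)=\max(\ell(A)+1,\ell(B)).$$
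A subscript $n$ on a calculus restricts $\mathtt{rec}$ and $\mathtt X$ to result types of level at most $n$. **Throughout the paper, $0\le n\le\infty$ is arbitrary**, with $\mathbb T_\infty=\mathbb T$ and $\mathrm I\Sigma_\infty=\mathrm{PA}$. A *$\mathbb T_n$-functional* is a map with arguments in $\mathbb N$ and $\mathbb N^{\mathbb N}$ defined by a closed deterministic term of $\mathbb T_n$. These functionals are closed under primitive recursion. Finite objects are tacitly coded by numbers.

Let $\mathfrak D$ be the set of probability distributions on $\mathbb N$, with the $\ell^1$ norm $\|\cdot\|$. A distribution is *dyadic* if it is uniform on the entries of a list whose length is a power of two. Every number is read as such a list. A term $\mathtt{sample}$ of $\mathbb T_0^\oplus$ samples a dyadic distribution from its code. A finitely supported rational distribution can be rounded primitive recursively to a dyadic one, with any prescribed accuracy and without enlarging its support.

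A *kernel* is a map $\kappa:\mathbb N\to\mathfrak D$. We allow kernels as constants of type $\mathtt{NAT}\to\mathtt{NAT}$, with $\kappa\,\mathbf m$ reducing to $\mathbf a$ with probability $\kappa(m)(a)$. These constants occur only in arguments.

**Definition 2.1.** Let $\mathcal V$ be a set of closed values of type $A$. A map $F:\mathcal V\to\mathfrak D$ is *representable at level $n$* if some closed term $M$ of $\mathbb T_n^{\oplus,\mathtt R,\mathtt X}$ satisfies $[\![M\,V]\!]=F(V)$ for all $V\in\mathcal V$. It is *representable with one call* if $M$ can be taken to be $\lambda x.\,N\,x\,\mathtt R$ with $N$ in $\mathbb T_n^\oplus$.

The operator $\mathtt X$ can be replaced by $\lambda x.\mathtt{rec}\langle\pi_2x,\lambda z.\pi_1x,\mathtt R\rangle$ [BDH21, §2.4]. This preserves levels, so we assume $\mathtt X$ eliminated. Every reduction path is then finite [BDH21, §3.1]. This includes paths with arbitrary answers from kernels, even answers of probability zero, since $\kappa\,\mathbf m$ branches like $\mathtt R$.

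The terms we construct use $\oplus$ only as the coin $\mathbf 0\oplus\mathbf 1$. They can therefore also be written in $\mathbb T_n^{\mathtt R}$ or in $\mathbb T_n^{\mathtt X}$.

### 2.2. On Passing a State

We need the standard state-passing translation [Mog91], in a form that preserves levels. Put
$$\mathtt{NAT}^\circ=\mathtt{NAT},\qquad (A\times B)^\circ=A^\circ\times B^\circ,\qquad (A\to B)^\circ=A^\circ\times\mathtt{NAT}\to B^\circ\times\mathtt{NAT}.$$
A term $M:A$ becomes $M^\bullet:\mathtt{NAT}\to A^\circ\times\mathtt{NAT}$. For variables, constants and abstractions, $V^\bullet=\lambda s.\langle V^\circ,s\rangle$, where $x^\circ=x$, $\mathbf 0^\circ=\mathbf 0$ and $(\lambda x.M)^\circ=\lambda\langle x,s\rangle.M^\bullet s$. Successor and projections leave the state unchanged, and pairs thread it from left to right. The remaining clauses are
$$\begin{aligned}
(MN)^\bullet&=\lambda s.\ \mathsf{let}\ \langle a,s_1\rangle=N^\bullet s\ \mathsf{in\ let}\ \langle f,s_2\rangle=M^\bullet s_1\ \mathsf{in}\ f\langle a,s_2\rangle,\\
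\mathtt{rec}^\circ&=\lambda\langle\langle u,v,w\rangle,s\rangle.\ \mathtt{rec}\big\langle\langle u,s\rangle,\ \lambda i.\lambda\langle a,s_1\rangle.\,\mathsf{let}\ \langle f,s_2\rangle=v\langle i,s_1\rangle\ \mathsf{in}\ f\langle a,s_2\rangle,\ w\big\rangle .
\end{aligned}$$
The last clause is correct because call-by-value completes the recursive call before applying the step function. It uses recursion at $A^\circ\times\mathtt{NAT}$, which has the same level as $A$.

An effectful constant is translated by any term that maps its argument and the old state to its result and the new state. As usual, a pure reduction step does not change the meaning of $M^\bullet s$, and an effectful step corresponds to one call of that term.

A *table* is a map $\omega:\mathbb N^2\to\mathbb N$, and $\omega|t$ is its restriction to $[0,t)^2$. Under the measure $\mathbb P_\kappa$, the entries are independent and $\omega(m,j)$ has law $\kappa(m)$. The probability of the square $\omega|t$ is thus
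$$w_\kappa(\omega,t)=\prod_{m,j<t}\kappa(m)(\omega(m,j)).$$

**Lemma 2.2.** For every $\mathbb T_n$-functional $\Theta(\omega,x)$ there is a term $M$ of $\mathbb T_n$ such that, for all $\kappa$ and $x$, $[\![M\langle\kappa,\mathbf x\rangle]\!]$ is the law of $\Theta(\omega,x)$ under $\mathbb P_\kappa$.

*Proof.* Translate $\Theta$, treating $\omega$ as an effectful constant. The state is the list of entries read so far. A request for $\omega(m,j)$ is answered from the list if possible. Otherwise it is answered by calling $\kappa\,\mathbf m$, and the answer is recorded. The probability of each run is the $\mathbb P_\kappa$-probability of the entries it has read. ∎

In the other direction, a *tape* is a map $\alpha:\mathbb N\to\mathbb N$. A random tape has independent entries with the law of $\mathtt R$. Let $M:(\mathtt{NAT}\to\mathtt{NAT})\times\mathtt{NAT}\to\mathtt{NAT}$ be a closed term of $\mathbb T_n^{\oplus,\mathtt R}$. A table and a tape select a path of $M\langle\kappa,\mathbf x\rangle$, by means of a counter $i$ that starts at $0$:

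- $\mathtt R$ returns $\alpha(i)$, and $\oplus$ goes left iff $\alpha(i)=0$. In both cases $i$ increases by $1$.
- $\kappa\,\mathbf m$ returns $\omega(m,i)$, and $i$ increases by $m+1$.

Let $\mathrm{out}(\omega,\alpha,x)$ be the result, and $\mathrm{use}(\omega,\alpha,x)$ the final counter. Neither depends on $\kappa$. No entry is read twice, and all indices read are below $\mathrm{use}$.

Following the growing thresholds of [BDH21, §4.2], put $\alpha^{[r]}(i)=\min(\alpha(i),r+i)$. For a random tape,
$$\Pr[\alpha^{[r]}\ne\alpha]\le\sum_i2^{-r-i-1}=2^{-r}.\tag{2.1}$$

**Lemma 2.3.**

1. $\mathrm{out}$ and $\mathrm{use}$ are $\mathbb T_n$-functionals. For a random tape and an independent $\omega\sim\mathbb P_\kappa$, the law of $\mathrm{out}$ is $[\![M\langle\kappa,\mathbf x\rangle]\!]$.
2. There is a $\mathbb T_n$-functional $u$ such that $\mathrm{use}(\omega,\alpha^{[r]},x)\le u(\omega',x,r)$ for every $\alpha$, whenever $\omega\le\omega'$ pointwise.
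3. For fixed $\omega$ and a random tape, the law of $\mathrm{out}(\omega,\alpha^{[r]},x)$ is dyadic, and is a $\mathbb T_n$-functional of $(\omega,x,r)$.

*Proof.* For (1), apply the translation with the counter as state. The choice $\oplus$ becomes a definition by cases, which in the deterministic calculus is definable pointwise at every type by recursion of level $0$. The entries with index $i$ are independent of the part of the run before the counter reaches $i$, so every step has the right law.

For (2) we use Howard's majorization [How73]. Let $\succeq$ be $\ge$ at $\mathtt{NAT}$, extended componentwise to products. Let $f^*\succeq f$ mean that $f^*a^*\succeq fa$ whenever $a^*\succeq a$. This relation is preserved by application and abstraction, and all constants except $\mathtt{rec}$ majorize themselves. The recursor is majorized by $\langle a,v,w\rangle\mapsto\max_{i\le w}\mathtt{rec}\langle a,v,i\rangle$, where the maximum is pointwise and needs only recursion of level $0$. So $\mathrm{use}$ has a majorant in $\mathbb T_n$. Apply it to $i\mapsto r+i$ and to the running maximum of $\omega'$, coded as a unary function. These majorize $\alpha^{[r]}$ and $\omega$ respectively.

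For (3), the result depends only on the first $u(\omega,x,r)$ entries of $\alpha^{[r]}$. They range over an explicit finite set, with explicit dyadic probabilities, and we sum over that set. ∎

## 3. First-Order Types

A probabilistic Turing machine is *provably almost surely terminating* in a theory if the theory proves $\forall x\,\forall e\,\exists t\,H(x,e,t)$. Here the primitive recursive predicate $H$ says that the machine stops on $x$ within $t$ steps for at least a fraction $1-2^{-e}$ of the coin sequences of length $t$.

We use Parsons' theorem [Par72]: the functions on $\mathbb N$ definable in $\mathbb T_n$ are exactly the provably total recursive functions of $\mathrm I\Sigma_{n+1}$.

**Theorem 3.1.** For $K:\mathbb N\to\mathfrak D$, the following are equivalent.

1. $K$ is representable at level $n$.
2. There is a $\mathbb T_n$-definable family of dyadic distributions $\nu(x,e)$ with $\|K(x)-\nu(x,e)\|\le2^{-e}$.
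3. There is a $\mathbb T_n$-definable family of dyadic distributions $g(x,j)$ with $K(x)=\sum_j2^{-j-1}g(x,j)$. In particular, $K$ is representable with one call.
4. $K$ is computed by a machine that is provably almost surely terminating in $\mathrm I\Sigma_{n+1}$.

*Proof.* (1)⇒(2). Let $\nu(x,e)$ be the law in Lemma 2.3(3), with $r=e+1$ and the table unused. By (2.1) it is within $2\cdot2^{-e-1}$ of $K(x)$.

(2)⇒(3). Fix $x$. Let $S$ be the support of $\nu(x,e)$ and let $s=|S|$. Define
$$L_e(k)=\max\big(0,\ \nu(x,e+s)(k)-2^{-e-s}\big)\quad\text{for }k\in S,$$
and $L_e(k)=0$ elsewhere. Then $L_e\le K(x)$. Since $K(x)(S)\ge1-2^{-e}$ and $2s\le2^s$,
$$\|L_e\|\ge1-2^{-e}-2s\,2^{-e-s}\ge1-2^{1-e}.$$

We build finitely supported functions $0=\Lambda_0\le\Lambda_1\le\dots\le K(x)$, with dyadic values and $\|\Lambda_j\|=1-2^{-j}$. The function $\max(\Lambda_j,L_{j+2})$ lies below $K(x)$ and has mass at least $1-2^{-j-1}$. To obtain $\Lambda_{j+1}$, raise the entries of $\Lambda_j$ towards it, from left to right, until the mass is exactly $1-2^{-j-1}$.

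Put $g(x,j)=2^{j+1}(\Lambda_{j+1}-\Lambda_j)$. The construction is primitive recursive in $\nu$. The sum $\sum_j2^{-j-1}g(x,j)$ has mass $1$ and lies below $K(x)$, so it equals $K(x)$.

(3)⇒(1). Apply $\mathtt{sample}$ to $g(x,\mathtt R)$.

(3)⇒(4). The machine tosses coins until the first head, which gives $j$. It then computes $g(x,j)$ by a provably total algorithm, and picks a uniform entry of the resulting list. Reason in $\mathrm I\Sigma_{n+1}$. Given $x$ and $e$, $\Sigma_1$-collection provides a common bound on the computations of $g(x,j)$ for $j<e$. Hence there is a time by which all runs with $j<e$ have stopped. These runs form a fraction $1-2^{-e}$ of all runs.

(4)⇒(2). By Parsons' theorem, some $\mathbb T_n$-definable $t(x,e)$ satisfies $H(x,e+1,t(x,e))$. Run the machine on all coin sequences of that length, assigning the result $0$ to unfinished runs. The resulting distribution is within $2^{-e}$ of $K(x)$. ∎

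The single call cannot be dispensed with, since terms of $\mathbb T^\oplus$ yield only dyadic distributions.

**Corollary 3.2.** A real $p\in[0,1]$ equals $[\![M]\!](k)$ for some $k$ and some closed $M:\mathtt{NAT}$ of $\mathbb T_n^{\mathtt R}$ iff there is a $\mathbb T_n$-definable sequence of rationals $q_e$ with $|p-q_e|\le2^{-e}$.

*Proof.* Use (1)⇒(2) in one direction. In the other, apply (2)⇒(1) to the coin of bias $p$. ∎

**Example 3.3.** The Poisson distribution of mean $x$ has primitive recursive approximations, uniformly in $x$. It can therefore be sampled exactly with ordinary primitive recursion, fair coins and one call to $\mathtt R$.

## 4. From Estimators to Samplers

In this section all types of arguments are allowed. We write $\mathbb 1[\cdot]$ for the indicator of an event.

**Definition 4.1.** A closed value $E:\mathtt{NAT}\to\mathtt{NAT}$ is a *certified estimator* of $\mu\in\mathfrak D$ if, for every $e$, the call $E\,\mathbf e$ returns a dyadic distribution $\nu$ and a number $h$ such that
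$$\mathbb E\,\|\nu-\mu\|\le2^{-e},\tag{E1}$$
$$\mathbb E\big[2^{-h}\,\mathbb 1[\nu(k)>0]\big]\le\mu(k)\quad\text{for all }k.\tag{E2}$$
A certified estimator of $F:\mathcal V\to\mathfrak D$ is a closed term $M$ such that $\lambda e.M\langle V,e\rangle$ is a certified estimator of $F(V)$ for every $V\in\mathcal V$.

We need three closed terms of $\mathbb T_0^\oplus$. The first turns a sampler into an estimator.

**Lemma 4.2.** There is a term $\mathtt{Learn}$ such that, whenever $[\![S\,\mathbf 0]\!]=\mu$, $\mathtt{Learn}\,S$ evaluates to a certified estimator of $\mu$. On every run, each point in the support of $\nu$ is the result of one of the calls $S\,\mathbf 0$.

*Proof.* On input $e$, take $2^{e+2}$ samples and let $a$ be the largest. Put $h=2(a+e+1)$. Take $2^h$ further samples, and let $\nu$ be their empirical distribution.

By symmetry, a fresh sample exceeds all those of the first batch with probability at most $2^{-e-2}$. That is, $\mathbb E\,\mu((a,\infty))\le2^{-e-2}$. Given $a$, each $\nu(k)$ has mean $\mu(k)$ and variance at most $2^{-h}$. Hence
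$$\mathbb E\big[\|\nu-\mu\|\bigm|a\big]\le(a+1)2^{-h/2}+2\mu((a,\infty))\le2^{-e-1}+2\mu((a,\infty)),$$
which gives (E1). Finally, $2^{-h}\mathbb 1[\nu(k)>0]\le\nu(k)$, which gives (E2). ∎

The second term turns an estimator into a sampler whose error is *multiplicative*, however small the probabilities involved.

**Lemma 4.3.** There is a term $\mathtt{Draw}$ such that $[\![\mathtt{Draw}\,E]\!]\le\frac32\mu$ pointwise, whenever $E$ is a certified estimator of $\mu$.

*Proof.* The term proceeds as follows.

1. Call $E$ on $0$, obtaining $(\nu_0,h_0)$. Let $k_0$ be the least point in the support of $\nu_0$.
2. Call $E$ on $h_0+9$, obtaining $(\nu_1,h_1)$. Sample $k$ from $\nu_1$, and put $p=\nu_1(k)>0$.
3. Call $E$ on the least $e$ with $20\cdot2^{-e}/p\le2^{-h_0-h_1-4}$, obtaining $(\nu_2,h_2)$.
4. If $\nu_2(k)\ge\frac9{10}p$, *accept* and return $k$. Otherwise *reject* and return $k_0$.

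Call step 3 *bad* if $|\nu_2(k)-\mu(k)|\ge p/20$. By (E1) and Markov's inequality, conditionally on steps 1 and 2, this has probability at most $2^{-h_0-h_1-4}$. Fix an outcome $a$. It can be returned in three ways.

*Acceptance when step 3 is not bad.* Then $k=a$ and $\mu(a)>\frac{17}{20}\nu_1(a)$, so $\nu_1(a)\le\frac54\mu(a)$. Given any such $\nu_1$, the probability that $k=a$ is $\nu_1(a)$. This case therefore contributes at most $\frac54\mu(a)$.

*Acceptance when step 3 is bad.* This requires $\nu_1(a)>0$. By (E2), applied conditionally on step 1, its probability is at most
$$\mathbb E\big[2^{-h_1-4}\mathbb 1[\nu_1(a)>0]\big]\le\tfrac1{16}\mu(a).$$

*Rejection.* This requires step 3 to be bad, or $\mu(k)<\frac{19}{20}\nu_1(k)$. The points satisfying the last inequality have $\nu_1$-mass at most $20\|\nu_1-\mu\|$. So, conditionally on step 1, rejection has probability at most
$$2^{-h_0-4}+20\cdot2^{-h_0-9}\le2^{-h_0-3}.$$
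It returns $a$ only if $\nu_0(a)>0$. By (E2), this case contributes at most $\frac18\mu(a)$.

The total is at most $\frac{23}{16}\mu(a)$. ∎

The third term estimates what is left after subtracting this sampler.

**Lemma 4.4.** There is a term $\mathtt{Step}$ with the following property. Let $E$ be a certified estimator of $\mu$, and let $\gamma=[\![\mathtt{Draw}\,E]\!]$. Then $\mu'=2\mu-\gamma$ belongs to $\mathfrak D$, and $\mathtt{Step}\,E$ evaluates to a certified estimator of $\mu'$.

*Proof.* By Lemma 4.3, $\mu'\ge\mu/2$. Since $\gamma$ has mass $1$, so does $\mu'$.

On input $e$, call $E$ on $e+3$, obtaining $(\nu,h)$. Call $\mathtt{Learn}\,(\lambda z.\mathtt{Draw}\,E)$ on $e+3$, obtaining an estimate $\tilde\nu$ of $\gamma$. Put $\rho=\max(0,2\nu-\tilde\nu)$, which has mass at least $1$. Round $\rho/\|\rho\|$ to a dyadic $\nu'$, with error at most $2^{-e-2}$ and without enlarging the support. Return $(\nu',h+1)$.

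As $\mu'\ge0$, we have $\|\rho-\mu'\|\le2\|\nu-\mu\|+\|\tilde\nu-\gamma\|$. Normalizing $\rho$ moves it by $\|\rho\|-1\le\|\rho-\mu'\|$. Hence
$$\mathbb E\|\nu'-\mu'\|\le2\cdot3\cdot2^{-e-3}+2^{-e-2}=2^{-e}.$$
The support of $\nu'$ is contained in that of $\nu$. So the left side of (E2) for $(\nu',h+1)$ is at most $\mu(k)/2\le\mu'(k)$. ∎

**Theorem 4.5.** Let $\mathcal V$ be any set of closed values of any type $A$. A map $F:\mathcal V\to\mathfrak D$ is representable at level $n$ iff it has a certified estimator in $\mathbb T_n^{\oplus,\mathtt R}$. If it has one in $\mathbb T_n^\oplus$, it is representable with one call.

*Proof.* Necessity follows from Lemma 4.2.

For sufficiency, let $M$ be a certified estimator of $F$, and fix $V\in\mathcal V$. Put $E_0=\lambda e.M\langle V,e\rangle$ and $\mu_0=F(V)$. Let $E_{j+1}$ be the value of $\mathtt{Step}\,E_j$, and put
$$\gamma_j=[\![\mathtt{Draw}\,E_j]\!],\qquad \mu_{j+1}=2\mu_j-\gamma_j.$$
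By Lemma 4.4 and induction, $\mu_j\in\mathfrak D$ and $E_j$ is a certified estimator of $\mu_j$. Therefore
$$F(V)=\sum_{j<J}2^{-j-1}\gamma_j+2^{-J}\mu_J\quad\text{for all }J,\qquad\text{so}\qquad F(V)=\sum_j2^{-j-1}\gamma_j.$$
It remains to find a term $N$ with $[\![N\,V\,\mathbf j]\!]=\gamma_j$, using $\mathtt R$ only inside $M$. Then $\lambda x.N\,x\,\mathtt R$ represents $F$. For $n\ge1$, take
$$N=\lambda x.\lambda j.\ \mathtt{Draw}\,\big(\mathtt{rec}\langle\lambda e.M\langle x,e\rangle,\ \lambda i.\mathtt{Step},\ j\rangle\big),$$
whose displayed recursion has level $1$.

For $n=0$, we simulate the same computation in parallel rounds. Regard $E_i$, $D_i=\mathtt{Draw}\,E_i$ and $L_i=\mathtt{Learn}\,(\lambda z.D_i)$ as procedures indexed by $i$, with numerical inputs and outputs. Each executes a bounded number of instructions. An instruction is a primitive recursive assignment, a use of $\mathtt{sample}$, a call to $E_0$, or the launching of a finite batch of independent procedure calls whose results are then awaited.

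A configuration is a finite tree of pending calls with their local data, coded by a number. In one *round*, every node that has no unfinished child executes its next instruction. A round is a loop over a finite list with a numerical accumulator, so it needs only recursion of level $0$. Since distinct calls are independent, this schedule does not change the law of the result.

Suppose that $E_i$ always finishes within $d_i$ rounds, whatever its input and the samples drawn. The procedure $D_i$ makes three successive calls to $E_i$. The procedure $L_i$ launches two successive batches of calls to $D_i$. The procedure $E_{i+1}$ calls $E_i$ and $L_i$ once each. So we can take $d_{i+1}=7d_i+c$, with $c$ an absolute constant. Thus $D_j$ always finishes within $c'7^j$ rounds, for another absolute constant $c'$, and $N$ iterates the round function that many times. ∎

## 5. Second-Order Types

Fix any set $\mathcal K$ of kernels and a map $F:\mathcal K\to\mathfrak D$. We ask when $F$ is represented by a term of type $(\mathtt{NAT}\to\mathtt{NAT})\to\mathtt{NAT}$.

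### 5.1. The Characterization

We first define the machines to which terms will be compared. A *strategy* maps the list of answers received so far to its next action: toss a fair coin, query $\kappa$ at some $m$, or stop with a result. Tosses and queries are its *moves*. Every probabilistic Turing machine with access to $\kappa$ gives a primitive recursive strategy, by making a dummy toss at each internal step.

The running time of a strategy may depend on how spread out $\kappa$ is. We say that $\beta:\mathbb N^2\to\mathbb N$ *bounds* $\kappa$ if $\kappa(m)\big((\beta(m,j),\infty)\big)\le2^{-j}$ for all $m,j$. Every kernel has a bound.

**Definition 5.1.** The map $F$ is *$n$-clocked* if it is the law of a $\mathbb T_n$-definable strategy for which there is a $\mathbb T_n$-functional $\tau$ with the following property. Whenever $\beta$ bounds $\kappa\in\mathcal K$, the strategy stops on $\kappa$ within $\tau(\beta,e)$ moves with probability at least $1-2^{-e}$.

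A pair of numbers $(k,t)$ is *safe* for a table $\omega$ if
$$F(\kappa)(k)\ge2^{-t}\,w_\kappa(\omega,t)\quad\text{for all }\kappa\in\mathcal K.$$
An *$n$-default* for $F$ is a $\mathbb T_n$-functional that assigns a safe pair to every table.

Safe pairs provide certificates. Write $\ulcorner s\urcorner$ for the code of a finite square $s$.

**Lemma 5.2.** Let $S(\omega)$, a finite set, and $t(\omega)$ be $\mathbb T_n$-functionals. Suppose that $(k,t(\omega))$ is safe for $\omega$ whenever $k\in S(\omega)$. Put $h(\omega)=t(\omega)+\ulcorner\omega|t(\omega)\urcorner+1$. Then, for all $\kappa\in\mathcal K$ and all $k$,
$$\mathbb E_\kappa\big[2^{-h}\mathbb 1[k\in S]\big]\le F(\kappa)(k).$$

*Proof.* Let $s$ be a square of side $t$. Consider the event that $k\in S(\omega)$ and $\omega|t(\omega)=s$. If it is nonempty, its probability is at most that of $s$, which by safety is at most $2^tF(\kappa)(k)$. So it contributes at most $2^{-\ulcorner s\urcorner-1}F(\kappa)(k)$. Sum over $s$. ∎

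**Theorem 5.3.** The following are equivalent.

1. $F$ is representable at level $n$.
2. There are $\mathbb T_n$-functionals $\nu(\omega,e)$, a dyadic distribution, and $t(\omega,e)$ such that:
   - (a) $\mathbb E_\kappa\|\nu(\omega,e)-F(\kappa)\|\le2^{-e}$ for all $\kappa\in\mathcal K$ and all $e$;
   - (b) for all $\omega$, all $e$ and every $k$ in the support of $\nu(\omega,e)$, the pair $(k,t(\omega,e))$ is safe for $\omega$.
3. $F$ is representable at level $n$ with one call.
4. $F$ is $n$-clocked and has an $n$-default.

Conditions (a) and (b) play the roles of continuity and polynomial boundedness in [KO94, PS23].

*Proof.* The implication (3)⇒(1) is trivial.

(1)⇒(2). Let $M$ represent $F$. Apply Lemma 2.3 to $\lambda\langle f,e\rangle.\mathtt{Learn}\,(\lambda z.Mf)\,(\mathtt Se)$, with $r=e+2$. Let $\nu(\omega,e)$ be the average, over a random tape, of the distribution returned in $\mathrm{out}(\omega,\alpha^{[r]},e)$. By Lemma 2.3(3), it is dyadic and is a $\mathbb T_n$-functional. By convexity of the norm, Lemma 4.2 and (2.1),
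$$\mathbb E_\kappa\|\nu(\omega,e)-F(\kappa)\|\le2^{-e-1}+2\cdot2^{-r}=2^{-e}.$$

Put $u=u(\omega,e,r)$ and $t(\omega,e)=u(r+u)$. Let $k$ be in the support of $\nu(\omega,e)$. By Lemma 4.2, the run selected by $\omega$ and some $\alpha^{[r]}$ contains a reduction path from $M\kappa$ to $\mathbf k$. This path does not depend on $\kappa$. It has at most $u$ steps for $\oplus$ and $\mathtt R$, each of probability at least $2^{-r-u}$. Its queries are answered by distinct entries of $\omega|u$. Its probability is therefore at least $2^{-t}w_\kappa(\omega,t)$, where $t=t(\omega,e)\ge u$. This proves (b).

(2)⇒(3). Define $h(\omega,e)$ as in Lemma 5.2, with $S$ the support of $\nu$. By Lemma 2.2, the pair $(\nu,h)$ can be sampled by a term of $\mathbb T_n$ with access to $\kappa$. This term is a certified estimator of $F$, and Theorem 4.5 applies.

(1)⇒(4). By (2), the least point in the support of $\nu(\omega,0)$, together with $t(\omega,0)$, is a default.

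For the strategy, apply Lemma 2.3 to a term representing $F$, with a dummy numerical argument. At stage $s=1,2,\dots$, the strategy completes the square $\omega|s$ by queries and samples $\alpha(s-1)$ by coin tosses. It pads table and tape with zeros and computes $\mathrm{use}$. If the value is at most $s$, no padding was read, and it stops with $\mathrm{out}$. This strategy is $\mathbb T_n$-definable and has law $F$.

Suppose that $\beta$ bounds $\kappa$, and put $\omega'(m,j)=\beta(m,e+m+j+3)$. With probability at least $1-2^{-e}$, both $\omega\le\omega'$ and $\alpha=\alpha^{[e+1]}$ hold. The strategy then stops by stage $u=u(\omega',0,e+1)+1$, after at most $u^2+u(e+1+u)$ moves. This is the required clock.

(4)⇒(3). We construct a certified estimator in $\mathbb T_n^\oplus$. Given $e$, define
$$\beta_\omega(m,j)=\max\{\omega(m,i):i<2^{e+m+2j+5}\}.$$
By the symmetry argument of Lemma 4.2 and Markov's inequality, the bounding condition fails at $(m,j)$ with probability at most $2^{-e-m-j-5}$. So $\beta_\omega$ bounds $\kappa$ with probability at least $1-2^{-e-3}$.

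Using Lemma 2.2, sample $T=\tau(\beta_\omega,e+3)$. Independently, sample the default outcome $k_0$ with its certificate $h_0$ from Lemma 5.2. Let $S$ be the sampler that runs the strategy for $T$ moves and returns $k_0$ if it has not stopped. Call $\mathtt{Learn}\,S$ on $e+1$, obtaining $(\nu,h)$, and return $(\nu,h+h_0+1)$.

Let $\mu_S$ be the law of $S$, given $T$ and $k_0$. The overall probability of a timeout is at most $2^{-e-2}$. So $\mathbb E\|\mu_S-F(\kappa)\|\le2^{-e-1}$, and (E1) follows. Moreover, $\mu_S(k)\le F(\kappa)(k)+\mathbb 1[k_0=k]$. Lemmas 4.2 and 5.2 give
$$\mathbb E\big[2^{-h-h_0-1}\mathbb 1[\nu(k)>0]\big]\le\mathbb E\big[2^{-h_0-1}\mu_S(k)\big]\le\tfrac12F(\kappa)(k)+\tfrac12F(\kappa)(k),$$
which is (E2). Theorem 4.5 concludes the proof. ∎

### 5.2. On the Need for Defaults

In two important cases the default comes for free.

**Corollary 5.4.**

1. Let $\mathcal K$ consist of all kernels with answers in $\{0,1\}$. Then $F$ is representable at level $n$ iff it is $n$-clocked.
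2. Let $\mathcal K$ be arbitrary and let $F$ be $n$-clocked. Then the Las Vegas version of $F$ is representable at level $n$. This version returns $0$ with probability $\frac12$, and otherwise returns $k+1$ with $k$ drawn from $F(\kappa)$.

*Proof.* For (2), the Las Vegas version is $n$-clocked, and $(0,1)$ is safe for every table.

For (1), we must construct a default for an $n$-clocked $F$. The constant function $1$ bounds every kernel in $\mathcal K$. Hence there is a fixed $T$ such that, on each of them, the strategy stops within $T$ moves with probability at least $\frac12$. Fix $t\ge2T$ larger than every query it can make during these moves.

If $\omega|t$ has an entry above $1$, then $w_\kappa(\omega,t)=0$ and $(0,t)$ is safe. Otherwise, each row $m<t$ of $\omega|t$ contains some value $a_m$ at least $T$ times. On a deterministic kernel that answers $a_m$ to each $m<t$, the strategy has a run that stops within $T$ moves, say with result $k$. Under any $\kappa$, this run has probability at least $2^{-t}w_\kappa(\omega,t)$. So $(k,t)$ is safe, and $k$ can be read from a finite list indexed by $\omega|t$. ∎

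One might thus expect the equivalence between terms and machines in Theorem 3.1 to persist at the second order. A very simple machine refutes this. Let $\mathrm{Rep}(\kappa)$ be the law of the first value to occur twice in a sequence of independent samples from $\kappa(0)$.

**Theorem 5.5.** On the set of all kernels, $\mathrm{Rep}$ is $0$-clocked, but is not representable in $\mathbb T^{\oplus,\mathtt R,\mathtt X}$.

*Proof.* Let $\beta$ bound $\kappa$, and put $b=\beta(0,1)$. Each sample is at most $b$ with probability at least $\frac12$, and any $b+2$ such samples contain a repetition. The expected number of queries is therefore at most $2(b+2)$. By Markov's inequality, $2^{e+1}(b+2)$ is a clock.

Consider the table with $\omega(0,j)=j$ and with $\omega(m,j)=0$ for $m>0$. Suppose that $(k,t)$ is safe for it, and put $T=k+t+1$. For $0<\varepsilon\le\frac12$, let $\kappa(0)$ give mass $\varepsilon$ to $k$, and mass $(1-\varepsilon)/T$ to each other point of $\{0,\dots,T\}$. Let the other rows be concentrated at $0$.

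Since $k$ occurs at most once in row $0$ of the table, $w_\kappa(\omega,t)\ge\varepsilon(2T)^{-t}$. On the other hand, the result is $k$ only if $k$ occurs twice among the first $T+2$ samples. Hence
$$2^{-t}(2T)^{-t}\,\varepsilon\le\mathrm{Rep}(\kappa)(k)\le(T+2)^2\varepsilon^2,$$
which is false for small $\varepsilon$. So $\mathrm{Rep}$ has no default, and Theorem 5.3 applies. ∎

For rational $\varepsilon$, the kernels in this proof are representable at level $0$. The failure therefore already occurs on arguments that are closed terms.

### 5.3. Finitely Many Coins

We now spell out Theorem 5.3 for Bernoulli factories. For $p\in[0,1]^d$, let $\kappa_p(i)$ be the coin of bias $p_i$ when $i<d$, and let it be concentrated at $0$ otherwise. We identify $f:[0,1]^d\to[0,1]$ with the map that sends $\kappa_p$ to the coin of bias $f(p)$.

An *open face* of the cube is given by a partition $(I_0,I,I_1)$ of the coordinates. It consists of the points whose coordinates in these three sets are, respectively, $0$, in $(0,1)$, and $1$. The function $f$ is *polynomially bounded* if there are $c>0$ and $m\ge1$ such that, for every open face on which $f$ is not identically zero,
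$$f(p)\ge c\prod_{i\in I_0\cup I}(1-p_i)^m\prod_{i\in I\cup I_1}p_i^m\quad\text{for all }p\in[0,1]^d.\tag{5.1}$$
A *Bernoulli factory* for $f$ is any almost surely terminating procedure, computable or not, that produces this coin from the input coins and from coins of known bias. Paes Leme and Schneider [PS23] prove that one exists iff $f$ is continuous and both $f$ and $1-f$ are polynomially bounded.

**Corollary 5.6.** The function $f$ is representable at level $n$ iff it has a Bernoulli factory and there is a $\mathbb T_n$-definable sequence of rational polynomials $P_e$ with $\sup|f-P_e|\le2^{-e}$.

*Proof.* A representing term is a Bernoulli factory, once $\mathtt R$ is unfolded into coin tosses. By Lemma 2.3(2), the values of $\mathrm{use}$ on Boolean tables and tapes $\alpha^{[e]}$ have a $\mathbb T_n$-definable bound in $e$. The probability that $\mathrm{out}=1$ on such tapes is thus a polynomial in $p$, computable in $\mathbb T_n$ from $e$. By (2.1) it is within $2^{-e}$ of $f$.

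Conversely, fix $c,m$ such that (5.1) holds for both $f$ and $1-f$. Given $e$, put $\delta=2^{-e-3}$ and $P=P_{e+3}$. Compute from the coefficients of $P$ a Lipschitz constant $C$ for the $\ell^1$ distance on the cube. Choose
$$t\ge\max(2m,\ d,\ \log_2(1/c))\quad\text{with}\quad Cd\,(t^{-1/2}+m/t)\le\delta.$$
Let $\hat p_i$ be the frequency of nonzero entries in row $i$ of $\omega|t$. Reset it to $0$ if there are fewer than $m$ such entries, and to $1$ if there are fewer than $m$ zeros. Then $\mathbb E|P(\hat p)-P(p)|\le\delta$.

Put $q=0$ if $P(\hat p)\le\delta$, and $q=1$ if $P(\hat p)\ge1-\delta$. Otherwise let $q\in(0,1)$ be a dyadic rational within $\delta$ of $P(\hat p)$. Let $\nu(\omega,e)$ be the coin of bias $q$. Then $\mathbb E|q-f(p)|\le3\delta$, which gives condition (a) of Theorem 5.3.

If $q>0$, then $f(\hat p)>0$, so (5.1) holds for the face containing $\hat p$. Either $w_{\kappa_p}(\omega,t)=0$, or, by the resetting rule, each factor of the product in (5.1) occurs among the factors of $w_{\kappa_p}(\omega,t)$. So $(1,t)$ is safe. Symmetrically, $(0,t)$ is safe if $q<1$. This is condition (b). ∎

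## 6. On the Third Order

At the two types studied so far, every representable map is representable with one call. Truncating that call shows that the map is a uniform limit of maps represented in $\mathbb T^\oplus$. Both properties fail one order higher.

Let $A=(\mathtt{NAT}\to\mathtt{NAT})\to\mathtt{NAT}$ and $M=\lambda\Phi.\,\Phi\,(\lambda m.\mathtt R)$, of type $A\to\mathtt{NAT}$. Let $\Phi_*=\lambda g.\mathbf 0$. Let $\Phi_b:A$ be the term of $\mathbb T_0$ that evaluates $g\,\mathbf 0$ exactly $2^{b+3}$ times, and returns $1$ if some result exceeds $b$ and $0$ otherwise. Since $\mathtt R$ exceeds $b$ with probability $2^{-b-1}$,
$$[\![M\Phi_*]\!](1)=0,\qquad [\![M\Phi_b]\!](1)\ge1-\exp(-4)>\tfrac9{10}.\tag{6.1}$$

**Theorem 6.1.** For every closed $N:A\to\mathtt{NAT}$ of $\mathbb T^\oplus$, we have $[\![N\Phi_b]\!]=[\![N\Phi_*]\!]$ for all sufficiently large $b$. Consequently, the map represented by $M$ is not a uniform limit of maps represented in $\mathbb T^\oplus$, and is not representable with one call, even on deterministic arguments.

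*Proof.* Add a constant $\mathtt c:A$ with the rule $\mathtt c\,G\to(\lambda z.\mathbf 0)(G\,\mathbf 0)$. It behaves like a value of $\mathbb T$, so closed terms of $\mathbb T^\oplus$ over $\mathtt c$ have finite reduction trees. Call such a term $P:\mathtt{NAT}$ *$b$-small* if, throughout its tree, every call $G\,\mathbf 0$ issued by $\mathtt c$ returns at most $b$. By finiteness, $N\mathtt c$ is $b$-small for all large $b$.

We prove, by induction on the height of the tree, that every $b$-small $P$ satisfies
$$[\![P[\Phi_b/\mathtt c]]\!]=[\![P]\!]=[\![P[\Phi_*/\mathtt c]]\!].$$
This is clear for numerals. If the next step of $P$ is not the rule for $\mathtt c$, both instances take the corresponding step, and the induction hypothesis applies.

Otherwise $P=C[\mathtt c\,G]$ for an evaluation context $C$. The terms $G\,\mathbf 0$ and $C[\mathbf 0]$ are $b$-small and have trees of smaller height. By induction, $(G\,\mathbf 0)[\Phi_b/\mathtt c]$ has the law of $G\,\mathbf 0$, so it returns at most $b$. Thus the call to $\Phi_b$ returns $0$ with probability $1$, as do the calls to $\mathtt c$ and $\Phi_*$. The induction hypothesis for $C[\mathbf 0]$ completes the proof of the claim.

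By (6.1), every $N$ in $\mathbb T^\oplus$ therefore errs by more than $\frac9{20}$ on $\Phi_*$ or on some $\Phi_b$. Finally, let $N'$ be in $\mathbb T^\oplus$, and apply the first assertion to each term $\lambda x.N'x\,\mathbf j$. By dominated convergence, $[\![N'\Phi_b\,\mathtt R]\!](1)$ tends to $[\![N'\Phi_*\,\mathtt R]\!](1)$ as $b\to\infty$. By (6.1), $\lambda x.N'x\,\mathtt R$ does not represent the same map as $M$. ∎

## 7. Conclusions

At the first order, the upper bound of [BDH21] is exact, level by level, and $\mathbb T^{\mathtt R}$ stands to provable almost-sure termination as $\mathbb T$ stands to provable termination. At the second order, approximation must be accompanied by lower bounds on probabilities. With these it again yields exact sampling, and terms differ from clocked machines precisely by the need for a default.

Theorem 4.5 applies at every argument type. However, beyond the type treated in Section 5, its criterion refers to an estimator that is itself a probabilistic term, and Theorem 6.1 shows that this estimator cannot in general be taken in $\mathbb T^\oplus$. We have not obtained a description of the third-order representable maps in purely deterministic terms. Nor do our constructions control expected running time, so the expressive power of the positively almost surely terminating terms remains to be determined.

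## References

[ADP21] M. Antonelli, U. Dal Lago and P. Pistone. On measure quantifiers in first-order arithmetic. arXiv:2104.12124, 2021.

[BDH21] F. Breuvart, U. Dal Lago and A. Herrou. On higher-order probabilistic subrecursion. *Logical Methods in Computer Science* 17(4:25), 2021. arXiv:1701.04786.

[DH26] U. Dal Lago and W. Heijltjes. Probabilistic simple types for almost-sure termination. arXiv:2611.23003, 2026.

[DZo12] U. Dal Lago and M. Zorzi. Probabilistic operational semantics for the lambda calculus. *RAIRO Theoretical Informatics and Applications* 46(3), 2012.

[DZu14] U. Dal Lago and S. Zuppiroli. Probabilistic recursion theory and implicit computational complexity. arXiv:1406.3378, 2014.

[How73] W. A. Howard. Hereditarily majorizable functionals of finite type. In A. S. Troelstra (ed.), *Metamathematical Investigation of Intuitionistic Arithmetic and Analysis*, Lecture Notes in Mathematics 344, Springer, 1973.

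[JT15] P. E. Jacob and A. H. Thiery. On nonnegative unbiased estimators. *Annals of Statistics* 43(2), 2015.

[KO94] M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Transactions on Modeling and Computer Simulation* 4(2):213–219, 1994.

[KY76] D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity: New Directions and Recent Results*, Academic Press, 1976.

[LKPR11] K. Łatuszyński, I. Kosmidis, O. Papaspiliopoulos and G. O. Roberts. Simulating events of unknown probabilities via reverse time martingales. *Random Structures & Algorithms* 38(4), 2011.

[Mog91] E. Moggi. Notions of computation and monads. *Information and Computation* 93(1):55–92, 1991.

[Par72] C. Parsons. On $n$-quantifier induction. *Journal of Symbolic Logic* 37(3):466–482, 1972.

[PS23] R. Paes Leme and J. Schneider. Multiparameter Bernoulli factories. *Annals of Applied Probability* 33(5):3987–4007, 2023.
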